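# A short proof of the classification of saturated fusion systems on Sylow $p$-subgroups of rank 2 groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of van Beek's classification of the saturated fusion systems on Sylow $p$-subgroups of rank 2 simple groups of Lie type in characteristic $p$. The essential subgroups for ${}^2\mathrm F_4(2^n)$, $\mathrm{PSU}_5(p^n)$ and ${}^3\mathrm D_4(p^n)$ are found by one method, which works over every field and needs no computer.

## 1. Introduction

We reprove the following theorem of van Beek [vB23b]. Throughout, $q=p^n$.

**Main Theorem.** *Let $S$ be a Sylow $p$-subgroup of a rank 2 simple group of Lie type in characteristic $p$. Every saturated fusion system $\mathcal F$ on $S$ is known, being described in Theorem A, Theorem 6.1 or Proposition 6.3. An exotic $\mathcal F$ satisfies $O_p(\mathcal F)=1$ and is*

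1. *one of the systems of [RV04] on $7^{1+2}_+$;*
2. *one of the systems of [PS18] on a Sylow $7$-subgroup of $\mathrm G_2(7)$; or*
3. *a system on a Sylow $p$-subgroup of $\mathrm{Sp}_4(q)$ with $p$ odd.*

The groups $\mathrm{Sp}_4(2)$, $\mathrm G_2(2)$, ${}^2\mathrm F_4(2)$ and their derived subgroups are all allowed.

The groups $\mathrm{PSL}_3(q)$ were treated by Ruiz and Viruel [RV04] and Clelland [Cle07]. For $\mathrm G_2(q)$ and $\mathrm{PSU}_4(q)$ the result is in [vB23a], which extends several papers on prime fields, among them [PS18]. Unpublished work of Henke and Shpectorov on $\mathrm{Sp}_4(q)$ is now covered by [GPSvB25] and [vB24]. Like [vB23b], we quote the classifications for these four families. The new content of that paper is the following result.

**Theorem A.** *Let $K$ be a group in the table and $S\in\mathrm{Syl}_p(K)$. Let $Q_1,Q_2$ be the unipotent radicals of the maximal parabolic subgroups containing $S$, with $|Q_1|>|Q_2|$. Let $\mathcal F$ be a saturated fusion system on $S$. Then every essential subgroup is $Q_1$ or $Q_2$, and if $Q_i$ is essential then $G_i:=O^{p'}(\mathrm{Out}_{\mathcal F}(Q_i))$ is as shown.*

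| $K$ | $G_1$ | $G_2$ |
|---|---|---|
| ${}^2\mathrm F_4(q)$ or ${}^2\mathrm F_4(2)'$, $p=2$ | $\mathrm{SL}_2(q)$ | $\mathrm{Sz}(q)$ |
| $\mathrm{PSU}_5(q)$ | $\mathrm{SL}_2(q^2)$ | $\mathrm{(P)SU}_3(q)$ |
| ${}^3\mathrm D_4(q)$ | $\mathrm{SL}_2(q)$ | $\mathrm{SL}_2(q^3)$ |

*Moreover $\mathcal F=\mathcal F_S(G)$ for a finite group $G$ such that either*

1. *$G=S\rtimes\mathrm{Out}_{\mathcal F}(S)$;*
2. *$F^*(G)=Q_i$ and $O^{p'}(G/Q_i)\cong G_i$ for some $i$; or*
3. *$O_p(\mathcal F)=1$ and $F^*(G)\cong K'$.*

The difficulty lies in finding the essential subgroups. In [vB23b] this takes about thirty lemmas and propositions. They use Thompson subgroups, theorems of Bender, Ho and Kantor, and Magma calculations for $q=2$.

We start instead from the fact that an essential subgroup $E$ is the centralizer of one element $y$ modulo a term of a central series of $S$. Up to $\mathcal F$-conjugacy this is due to Gautam [Gau26, §3], who adapted a lemma of Oliver [Oli23, Lemma 2.3] to obtain an algorithm. We prove a sharper form, using the familiar device of a minimal subgroup generated by two Sylow subgroups. It shows that $y$ is the image, under an automorphism of $E$, of an element of the next term of the series. The same device gives a counting inequality. These two facts dispose of each possible $y$ in a few lines, and the only substantial result about modules that they need is Theorem 2.1.

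The overall plan is that of [vB23b], and so is the final identification by means of [vB22]. No result of [vB23b] is assumed. For ${}^2\mathrm F_4(2)$ and the Tits group, that paper also checks by computer that case 2 gives a single system for each $i$. We do not reprove this supplement.

The classification of finite simple groups plays no part in finding the essential subgroups. It enters through Theorems 2.6 and 2.8 and the results quoted in Section 6. We use Theorem 2.6 for $\mathrm{PSU}_5(q)$ with $q$ odd, where [vB23b] avoids the classification by a theorem of Ho.

## 2. Preliminaries: Groups and Fusion Systems

Our terminology follows [AKO11], and $\mathcal F$ is always a saturated fusion system on $S$. We freely use coprime action, the Alperin–Goldschmidt theorem, the criterion for normality in $\mathcal F$ and the model theorem [AKO11, I.3.5, I.4.5, I.4.9]. An automorphism of a group $X$ which centralizes $N\trianglelefteq X$ also centralizes $X/C_X(N)$. Hence a $p'$-automorphism of a $p$-group is trivial if it centralizes a self-centralizing normal subgroup.

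We write $\Omega(X)$ for the subgroup generated by the elements of order $p$, $\gamma_i(X)$ for the terms of the lower central series, and $C_X(yC)=\{x\in X:[y,x]\in C\}$.

**Theorem 2.1** (Henke [Hen10, Theorem 5.6]). *Let $X=O^{p'}(X)$ have a strongly $p$-embedded subgroup and a faithful $\mathbb F_pX$-module $W$. Suppose that $|W:C_W(A)|\le|A|$ for some elementary abelian $p$-subgroup $A\neq1$. Then $X\cong\mathrm{SL}_2(p^a)$ for some $a$, and $W/C_W(O^p(X))$ is a natural module.*

Fix an essential subgroup $E$, and put $T=N_S(E)$ and $P=\mathrm{Aut}_T(E)$. Then $P/\mathrm{Inn}(E)\cong T/E$. Take $H\ge P$ with $H/\mathrm{Inn}(E)$ strongly $p$-embedded in $\mathrm{Out}_{\mathcal F}(E)$. Let $L$ have least order among the groups
$$\langle P,P^h\rangle,\qquad h\in\mathrm{Aut}_{\mathcal F}(E)\setminus H.$$
As $L=PO^p(L)\not\le H$, we may fix $g\in O^p(L)\setminus H$. Note that $O_p(L)=P\cap P^g=\mathrm{Inn}(E)$.

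We call a section of $E$ *invariant* if it is $L$-invariant. It is *active* if, in addition, $O^p(L)$ acts non-trivially on it.

**Lemma 2.2.** *If $h\in L\setminus H$ and $t\in P\setminus\mathrm{Inn}(E)$, then $L=\langle t,P^h\rangle$.*

*Proof.* We have $t\notin H^h$, so $\langle P^h,P^{ht}\rangle=\langle P,P^{hth^{-1}}\rangle^h$ has order at least $|L|$. It lies in $\langle t,P^h\rangle\le L$. ∎

**Proposition 2.3.** *Let $1=Z_0\le\dots\le Z_m$ be subgroups of $S$ with $[Z_{i+1},S]\le Z_i$ and $C_S(Z_m)\le Z_m$. Let $k$ be maximal such that $Z_0,\dots,Z_k$ are invariant subgroups of $E$.*

*(i) $O^p(L)$ centralizes $Z_k$, $k<m$, $Z_{k+1}\le E$, and $Y:=Z_{k+1}^{\,g}\ne Z_{k+1}$.*

*(ii) Let $y\in Y\setminus Z_{k+1}$. If $C\ge Z_k$ is invariant and $y\notin CZ_{k+1}$, then $Z_{k+1}\not\le C$ and $C_T(yC)=E$.*

*(iii) $E=C_S(yZ_k)$ for every $y\in Y\setminus Z_{k+1}$.*

*Proof.* (i) The conjugates of $P$ generate $L$ and stabilize $Z_0\le\dots\le Z_k$. So $O^p(L)\neq1$ centralizes $Z_k$, and hence $k<m$. The group $Z_{k+1}$ normalizes $E$ and stabilizes the invariant series $Z_0\le\dots\le Z_k\le E$. It therefore maps into $O_p(L)$, and so lies in $E$. It is not invariant under $L=\langle P,P^g\rangle$, so it differs from $Y$.

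(ii) If $Z_{k+1}\le C$ then $y\in C$, which is false. Write $y=z^g$. As $P$ fixes $zC$, the group $P^g\ge\mathrm{Inn}(E)$ fixes $yC$. If some $t\in T\setminus E$ also fixed $yC$, then $L$ would fix it by Lemma 2.2. This would give $yC=zC$, contrary to hypothesis.

(iii) By (ii) with $C=Z_k$, the group $E$ is its own normalizer in the $p$-group $C_S(yZ_k)$. ∎

Once a series is chosen, we keep the notation $k$ and $Y$, fix $y\in Y\setminus Z_{k+1}$, and use bars for images in $S/Z_k$. Every invariant subgroup of $\bar E$ containing $\bar Z_{k+1}$ is active, and so is $\bar E/\bar E'$.

**Lemma 2.4.** *Let $X$ be an active section, and let $A\le T$ with $r:=|AE/E|>1$.*

*(i) $|[X,A]|\ge r$ and $|X:C_X(A)|\ge r$.*

*(ii) Suppose that $|[X,A]|=r$ and $AE/E$ is elementary abelian. Then $T=AE$, and any active $L$-chief factor $W$ of $X$ is a natural module for $L/C_L(W)\cong\mathrm{SL}_2(r)$. If $p$ is odd, some $2$-element $\tau\in N_L(P)$ inverts $W$ and satisfies $[P,\tau]\le\mathrm{Inn}(E)$.*

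*Proof.* Let $W$ be an active chief factor of $X$. By Lemma 2.2, a non-zero vector of $C_W(P^g)$ has stabilizer $E$ in $T$. Its $A$-orbit has length $r$ and lies in a coset of $[W,A]$. Thus $|[W,A]|\ge r$. The same argument in the dual module gives $|W:C_W(A)|=|[W^*,A]|\ge r$, and (i) follows.

If $h\in C_L(W)\setminus H$, then $L=\langle P,P^h\rangle$ acts on $W$ as a $p$-group, which is false. So $C_L(W)\le H$, and the image of $H\cap L$ is strongly $p$-embedded in $L/C_L(W)$. In (ii), Theorem 2.1 now shows that $W^*$, and hence $W$, is natural. It follows that $|T/E|=|[W,A]|=r$. For odd $p$, the Frattini argument lifts the central involution of $\mathrm{SL}_2(r)$ to a $2$-element $\tau\in N_L(P)$. Then $[P,\tau]\le C_P(W)=\mathrm{Inn}(E)$. ∎

**Lemma 2.5.** *Put $A=Z_{k+2}$. Suppose that $A\not\le E$ and that $\bar A$ is an $\mathbb F_qS$-module in which $\bar Z_{k+1}$ is a line. Then*
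$$T=EA,\qquad |T:E|=q,\qquad \bar E'\cap\bar Z_{k+1}=1,\qquad \bar E=Z(\bar E)\,C_{\bar E}(\bar A).$$

*Proof.* We have $[E,A]\le Z_{k+1}\le E$, and $\bar E\cap\bar A=C_{\bar A}(y)$ is a hyperplane. Lemma 2.4 for $\bar E/\bar E'$ gives the first three claims. Consequently $\bar E$ centralizes this hyperplane, and so induces a group of order at most $q$ on $\bar A$. By Lemma 2.4(i), $Z(\bar E)$ already induces a group of order at least $q$. ∎

The remaining results serve to identify $\mathcal F$ once its essential subgroups are known.

**Theorem 2.6** ([Ben71], [GLS98, Theorem 7.6.1]; see [vB22, §2]). *Let $X=O^{p'}(X)$ have a strongly $p$-embedded subgroup and $p$-rank at least $2$, and let $p^3$ divide $|X|$. Then $X/O_{p'}(X)$ is a rank 1 group $\mathrm{PSL}_2$, $\mathrm{PSU}_3$, $\mathrm{Sz}$ or ${}^2\mathrm G_2$ in characteristic $p$, or $\mathrm{Sz}(32){:}5$ or $\mathrm{McL}$ with $p=5$, or $\mathrm J_4$ with $p=11$.*

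We repeat the next argument from [vB23b].

**Lemma 2.7.** *If $E$ lies in no larger essential subgroup and $T/E$ has $p$-rank at least $2$, then $X=O^{p'}(\mathrm{Out}_{\mathcal F}(E))$ satisfies $O_{p'}(X)\le Z(X)$.*

*Proof.* An element of $X$ centralizing a non-trivial element of $\mathrm{Out}_S(E)$ comes from an automorphism which extends beyond $E$, and hence to $S$. So it normalizes $\mathrm{Out}_S(E)$. By coprime action, $O_{p'}(X)$ is generated by such elements. It therefore centralizes $\mathrm{Out}_S(E)$ and all its conjugates. ∎

**Theorem 2.8** ([vB22, Main Theorem]). *Suppose that $O_p(\mathcal F)=1$ and that $\mathcal F$ has exactly two essential subgroups, both $\mathrm{Aut}_{\mathcal F}(S)$-invariant and neither containing the other. Then one of the following holds:*

*(i) $\mathcal F=\mathcal F_S(G)$, with $F^*(G)$ a rank 2 simple group of Lie type in characteristic $p$;*

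*(ii) $|S|\le p^9$ and $\mathcal F$ is realized by a group from an explicit finite list of almost simple groups;*

*(iii) $\mathcal F$ is one of two exotic systems, $|S|\in\{3^{10},7^6\}$, and both essential subgroups have index $p$.*

**Corollary 2.9.** *To prove Theorem A, it suffices to verify its claims about the essential subgroups and the $G_i$, and to show that $O_p(\mathcal F)=1$ when both $Q_i$ are essential.*

*Proof.* As $|Q_1|\neq|Q_2|$, each essential subgroup is $\mathrm{Aut}_{\mathcal F}(S)$-invariant. If there is at most one, the model theorem gives case 1 or 2. Otherwise Theorem 2.8(i) holds, because $|S|\ge p^{10}$ and $|S:Q_2|>p$. It remains to identify $K_0=F^*(G)$.

Each $Q_i$ is a radical $p$-subgroup of $G$, so $R_i=Q_i\cap K_0\ne1$ is radical in $K_0$. By the Borel–Tits theorem, $R_i$ is the unipotent radical of a parabolic subgroup containing $S\cap K_0$. Neither $R_i$ contains the other, for the smaller would be normal in $\mathcal F$. So these are the two maximal parabolic subgroups.

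The group $N_{K_0}(Q_i)/R_i$ is normal in $\mathrm{Out}_{\mathcal F}(Q_i)$, so has trivial $p$-core. It contains a Sylow $p$-subgroup of the rank 1 group $K_i=O^{p'}(N_{K_0}(R_i)/R_i)$, and hence contains $K_i$. Thus $K_i\trianglelefteq G_i$, which for the groups in the table forces $K_i=G_i$. The pair $(K_1,K_2)$ then shows that $K_0\cong K'$. ∎

We put $\Gamma_i=O^{p'}(\mathrm{Aut}_{\mathcal F}(Q_i))$. This group centralizes every characteristic section of $Q_i$ that $S$ centralizes. Since $O_p(G_i)=1$, the faithfulness of an action of $G_i$ can be tested on $p'$-elements.

## 3. Fusion Systems on a Sylow 2-subgroup of ${}^2\mathrm F_4(2^n)$

Let $\hat S\in\mathrm{Syl}_2({}^2\mathrm F_4(q))$, and let $\sigma\in\mathrm{Aut}(\mathbb F_q)$ satisfy $t^{\sigma^2}=t^2$. We use Shinoda's coordinates [Shi75]. Each element of $\hat S$ is uniquely $x_1(t_1)\cdots x_{12}(t_{12})$ with $t_i\in\mathbb F_q$. With $X_i=\{x_i(t):t\in\mathbb F_q\}$, the positive root groups in their natural order are
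$$X_1X_2,\quad X_7,\quad X_6X_{11},\quad X_{10},\quad X_5X_{12},\quad X_9,\quad X_4X_8,\quad X_3.$$
Those with two factors are Sylow $2$-subgroups of $\mathrm{Sz}(q)$, the second factor being their subgroup $\Omega$. Set
$$Z_1=X_{12},\quad Z_2=X_{11}Z_1,\quad Z_3=X_{10}Z_2,\quad Z_4=X_9Z_3,\quad U=X_7Z_4,\quad V=X_8Z_4,$$
$$Z_5=UV,\qquad R=X_2X_5X_6UV,\qquad \hat Q_1=X_1X_4R,\qquad \hat Q_2=X_3X_4\cdots X_{12}.$$

Write $(i,j)$ for $[x_i(t),x_j(u)]$, and dots for factors of larger index. The non-trivial commutators between distinct root groups are
$$\begin{array}{lll}
(1,3)=x_4(tu)\cdots,&(1,4)=x_5(tu^\sigma)\cdots,&(1,6)=x_7(tu),\\
(1,8)=x_9(tu)\cdots,&(1,9)=x_{10}(t^\sigma u)\cdots,&(1,10)=x_{11}(tu),\\
(2,3)=x_5(tu^\sigma)\cdots,&(2,4)\in x_7(tu)Z_4,&(2,8)=x_{10}(tu)\cdots,\\
(2,9)=x_{11}(tu),&(3,5)=x_8(tu),&(3,6)\in x_8(t^\sigma u)x_9(tu^\sigma)Z_1,\\
(3,7)=x_9(t^\sigma u)x_{10}(tu^\sigma),&(4,5)=x_9(tu),&(4,7)=x_{10}(t^\sigma u)\cdots,\\
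(5,6)=x_{10}(tu),&(5,7)=x_{11}(tu),&
\end{array}$$
and $(3,11)=(4,10)=(6,9)=(7,8)=x_{12}(tu)$.

Either $S=\hat S$, or $q=2$ and $S$ is the Sylow subgroup of the Tits group, given by $t_1+t_4+t_5+t_6=0$. In both cases $Q_i=\hat Q_i\cap S$, and $S$ contains the elements $x_1(t)x_6(t)$, $x_4(t)x_5(t)$ and $x_5(t)x_6(t)$.

The relations show that all the subgroups defined above are normal in $\hat S$, that $[Z_{i+1},\hat S]\le Z_i$, and that $U$ and $V$ are elementary abelian. They also give the following facts.

- The centralizers in $\hat S$ of $Z_2,Z_3,Z_4,U,V$ are $\hat Q_1,\ R,\ X_5UV,\ U,\ X_5V$ respectively.
- $[R,\hat Q_1]\le U$, $[U,\hat Q_1]R'\le Z_3$ and $\hat Q_2'\le V$.
- Commutation is a non-degenerate $\mathbb F_q$-bilinear pairing $V/Z_1\times Q_2/C_{Q_2}(V)\to Z_1$.

The two paired spaces are natural modules for the Levi subgroup $\mathrm{Sz}(q)$. In particular $Q_2'=V$.

**Lemma 3.1.** *Every involution of $\hat S$ is $\hat S$-conjugate into $X_3X_8$, $X_2X_7X_{11}$ or $V$. In particular, the involutions of $\hat Q_1$ lie in $R$, and those of $\hat Q_1\cap\hat Q_2$ lie in $U\cup V$.*

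*Proof.* The group ${}^2\mathrm F_4(q)$ has two classes of involutions, and both meet $Z_3$ [Shi75]. The Borel subgroup normalizes $Z_3$. So, by the Bruhat decomposition, every involution of $\hat S$ is $\hat S$-conjugate into $Z_3^w\cap\hat S$ for some $w$ in the Weyl group. From the order of the root groups, the non-trivial intersections are $X_2$, $X_2X_7X_{11}$, $Z_3$, $X_{12}X_9X_8$ and $X_8X_3$. ∎

**Proposition 3.2.** *Every essential subgroup $E$ is $Q_1$ or $Q_2$.*

*Proof.* Apply Proposition 2.3 to $Z_0<\dots<Z_5$. If $k=4$ then $Y\le\Omega(C_S(Z_4))=Z_5$, which is false. So $k\le3$, and $y$ is an involution centralizing $Z_k$. Conjugating $\mathcal F$ by an element of $\hat S$, we may take $y$ in one of the groups of Lemma 3.1.

*Case 1: $y\in X_3X_8\setminus V$.* Here $k\le1$, as $y$ does not centralize $Z_2$. The relations involving $x_3$ give $C_{\hat S}(yZ_1)=X_3X_4V$. If $k=1$, then $V\le E$, $Q_2\le T$ and
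$$|\bar E:C_{\bar E}(Q_2)|\le q^2<q^3=|Q_2:E|,$$
contrary to Lemma 2.4.

If $k=0$, then $X_9X_{10}Z_1\le E$, and Lemma 2.5 gives $T=EZ_2$ and $E'\cap Z_1=1$. So $E$ centralizes $X_{10}$, and $E\le X_3V$. Now $[E,X_7]\le X_9X_{10}Z_1\le E$. Thus $X_7\le T\le X_3V$, which is absurd.

In the next two cases $E$ contains $x=x_1(1)x_6(1)$, which centralizes $X_2X_7X_{11}$. This element satisfies
$$[V,x]Z_3=Z_4,\qquad[Z_4,x]Z_2=Z_3,\qquad[Z_3,x]=X_{11}.\tag{$*$}$$

*Case 2: $y\in X_2X_7X_{11}\setminus U$.* By $(2,3)$ we have $E\le Q_1$, so $\Omega(E)\le R$. The invariant subgroup $C=[\Omega(E),E]Z_k$ therefore lies in $U$, and Proposition 2.3(ii) applies to it. We have
$$[y,V]\le Z_3,\qquad[y,Z_4]=X_{11},\qquad[y,Z_3]=1.$$
So $E$ contains $V$ if $k=3$, contains $Z_4$ if $k=2$, and always contains $Z_3$. If $k\ge1$, then $(*)$ gives $Z_{k+1}\le C$, a contradiction. If $k=0$, then $X_{11}\le C$. Hence $Z_4\le C_T(yC)=E=C_S(y)$, again a contradiction.

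*Case 3: $y\in X_7X_{11}\setminus V$.* If $k=3$ then $E=Q_1$. Otherwise $U\le E\le X_1R$, by $(3,7)$ and $(4,7)$.

Let $k\in\{1,2\}$. Then $V\le E$, and $\gamma_3(E)\le[X_2U,X_1R]\le Z_3$. By $(*)$, the group $\gamma_3(E)Z_1$ equals $Z_3$. So $Z_3$ is invariant and $y\in Z_3$, which is false.

Let $k=0$. Then $A=R\cap S$ normalizes $E$, and $|AE/E|=|[y,A]|=q^2$. But $Z_2\le Z(E)\le C_U(x)=X_7Z_2$. So $A$ centralizes a subgroup of index at most $q$ in $Z(E)$, contrary to Lemma 2.4.

*Case 4: $y\in V$ and $k=0$.* If $y\in Z_2$ then $E=Q_1$, so assume that $y\notin Z_2$. Let $v\in V$. If $vZ_1$ lies on the line spanned by $yZ_1$, then $[v,E]\le Z_1$. If it does not, the pairing gives $[v,E]\ge Z_1$. In particular $[x_{11}(1),E]=Z_1$.

Hence the involution $w=x_{11}(1)^g$ has $[w,E]=Y$, a group of order $q$ different from $Z_1$. This rules out $w\in V$, so $w$ does not centralize $V$, by Lemma 3.1. If $w\in Q_2$, then $[w,V]=Z_1$. If not, then $w\in X_2Q_2$ and $|[w,V]|\ge q^2$. As $V\le E$, both are impossible.

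*Case 5: $y\in V$ and $k\ge1$.* Now $Q_2\le E\le X_2Q_2$, by $(1,8)$, $(1,9)$ and $(1,10)$. Suppose that $E\ne Q_2$. Then $UV\le E'\le Q_1\cap Q_2$ by $(2,4)$, so $\Omega(E')=UV$. Thus
$$Z_1=(UV)',\qquad Z_4=Z(UV),\qquad Z_2=[Z_4,E]$$
are characteristic in $E$. So is $Z_3$, since $Z_3/Z_1=C_{Z_4/Z_1}(E)$. This contradicts $k\le3$. ∎

**Theorem 3.3.** *Theorem A holds for ${}^2\mathrm F_4(q)$ and ${}^2\mathrm F_4(2)'$.*

*Proof.* Let $Q_1$ be essential. By the relations, its upper central series begins $Z_2<Z_3<U$, and commutation embeds $U/Z_3$ in $\mathrm{Hom}(Q_1/C_{Q_1}(Z_3),Z_3/Z_2)$. The group $\Gamma_1$ centralizes $Z_3/Z_2$. So an element of odd order in $C_{\Gamma_1}(Z_2)$ centralizes $Z_3$, then $Q_1/C_{Q_1}(Z_3)$, then $U$, and is therefore trivial. By Theorem 2.1, $Z_2$ is a natural module for $G_1\cong\mathrm{SL}_2(q)$.

Let $Q_2$ be essential. If $q>2$, then Theorem 2.6 and Lemma 2.7 give $G_2\cong\mathrm{Sz}(q)$, because the Schur multiplier of $\mathrm{Sz}(q)$ is a $2$-group.

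If $q=2$, put $C=C_{Q_2}(V)$. As $|C:Q_2'|\le2$, the group $G_2$ is faithful on $Q_2/C$. By Lemma 3.1, at most five non-trivial cosets of $C$ contain involutions: $x_7(1)C$ and the $\hat S$-conjugates of $x_3(1)C$. They generate $Q_2/C$, since the Levi subgroup is irreducible on it. So $G_2\le\mathrm{Sym}(5)$ has a non-normal cyclic Sylow subgroup of order $4$, and $G_2\cong5{:}4=\mathrm{Sz}(2)$.

For every $q$, a primitive prime divisor of $2^{4n}-1$ divides $|G_2|$. Hence $G_2$ is irreducible on the faithful module $V/Z_1$.

Finally, let both $Q_i$ be essential, and suppose that $N=O_2(\mathcal F)\ne1$. Then $Z_2\le Z(N)$, so $V=\langle Z_2^{\Gamma_2}\rangle\le Z(N)$ and $V=\Omega(N)$. Thus $\Gamma_1$ normalizes $[U,V]=Z_1$, a contradiction. Corollary 2.9 applies. ∎

## 4. Fusion Systems on a Sylow $p$-subgroup of $\mathrm{PSU}_5(p^n)$

In this section and the next, $Z_i=Z_i(S)$ and $V=Q_2/Z_1$. In both families $Z_3$ is self-centralizing, so Proposition 2.3 applies with $k\le2$. The two families also share the following properties.

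- **(S1)** $Z_1=Q_2'$ has order $q$. Commutation makes $V$ a non-degenerate symplectic $\mathbb F_qS$-module of dimension at least $6$, with $C_V(S)=Z_2/Z_1$. Also $Z_2$ is an $\mathbb F_qS$-module in which $Z_1$ is a line, and $Q_1=C_S(Z_2)$.
- **(S2)** Each element of $S\setminus Q_2$ has at least two Jordan blocks of size greater than $1$ on $V$.
- **(S3)** $S''=Z_1$, and $C_{Q_1/Q_1'}(x)=[Q_1/Q_1',x]=S'/Q_1'$ for all $x\in S\setminus Q_1$.

For $\mathrm{PSU}_5(q)$, these and the next two properties are read off from the unitriangular matrices in $\mathrm{SU}_5(q)$. Here $V$ is the natural $\mathrm{SU}_3(q)$-module, and (S2) holds because $S$ acts $\mathbb F_{q^2}$-linearly. The group $M=Z(Q_1)=Q_1'$ consists of the skew-Hermitian $2\times2$ matrices, and $Q_1/M=\mathbb F_{q^2}^2$ has commutator map $vw^*-wv^*$. The groups $Z_1<Z_2<M<Z_3=S'<Q_1$ have orders $q,q^3,q^4,q^6,q^8$. Also $M\cap Q_2=Z_2$ and $C_S(S')=M$.

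- **(U1)** If $x\in Q_1\setminus M$, then $|C_{Q_1}(x)|=q^5$, and $x^2\ne1$. If $x\in S\setminus Q_1$ and $p$ is odd, then $[M,x,x]=Z_1$.
- **(U2)** Put $V_1=Z_2/Z_1$ and $V_2=[V,S]=(Q_1\cap Q_2)/Z_1$, of orders $q^2$ and $q^4$. Then $C_V(x)=V_2$ for $x\in MQ_2\setminus Q_2$, and $C_V(x)=V_1$ for $x\in S\setminus MQ_2$. An abelian subgroup of $S/Q_2$ has image of order at most $q$ in $S/MQ_2$.

**Lemma 4.1.** *Assume only (S1)–(S3). If $k=0$, then $y\in Q_1$.*

*Proof.* Suppose not. Lemma 2.5 gives $T=EZ_2$, $E'\cap Z_1=1$ and $E=Z(E)(E\cap Q_1)$. By (S3), $E\cap Q_1\le S'$ and $E'\le Z_1$. So $E=C_S(y)$ is abelian, and (S1) forces $y\notin Q_2$.

Let $N_j$ be the preimage in $Q_2$ of $\ker(y-1)^j\le V$. The map $x\mapsto[x,y,y]$ induces a homomorphism $N_2/N_1\to Z_1$. By (S2), $|N_2/N_1|\ge q^2$, so some $x\in N_2\setminus N_1$ has $[x,y]\in E$. Then $y^x\in E$, whence $E\le C_S(y^x)=E^x$. Thus $x\in T\cap Q_2=Z_2(E\cap Q_2)\le N_1$, a contradiction. ∎

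**Proposition 4.2.** *Every essential subgroup $E$ is $Q_1$ or $Q_2$.*

*Proof.* *Case $k=0$.* By Lemma 4.1, $y\in Q_1$, so $M\le E$. If $y\in M$, then $Q_1\le E$. Equality holds, since otherwise $E'=S'$ by (S3) and $S$ centralizes the active section $E/E'$.

Suppose that $y\notin M$, so that $p$ is odd. If $E\le Q_1$, then $Q_1\le T$ and $|E:C_E(Q_1)|=q<|Q_1:E|$, contrary to Lemma 2.4. If $E\not\le Q_1$, then $Z_1\le\gamma_3(E)\le Z_2$ by (U1). This gives $Y\le Z_2$, a contradiction.

*Case $k=1$.* If $y\in Q_2$, then $E$ is $Q_2$ or $MQ_2$ by (U2). The second is impossible, since $(MQ_2)'=Z_2$ is not invariant.

Suppose that $y\notin Q_2$, and put $W=Z(\bar E)$. If $y\in MQ_2$, then $\bar E\cap V=V_2$ and $W\le\bar MV$, and we take $A=Q_2$. If $y\notin MQ_2$, then $\bar E\cap V=V_1$, and we take $A=Q_1\cap Q_2$. In both cases $A\le T$ and $|AE/E|=q^2$, while $|W:C_W(A)|\le q$ by (U2). This contradicts Lemma 2.4.

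*Case $k=2$.* Here $Y$ centralizes $Z_2$, so $y\in Q_1\setminus S'$. By (S3), $S'\le E\le Q_1$, and so $Z(E)=M$. Proposition 2.3(ii) with $C=M$ gives $Q_1\le E$. ∎

**Theorem 4.3.** *Theorem A holds for $\mathrm{PSU}_5(q)$.*

*Proof.* Let $Q_1$ be essential. As $M=\Phi(Q_1)$, Theorem 2.1 and (S3) show that $Q_1/M$ is a natural module for $G_1\cong\mathrm{SL}_2(q^2)$. Choose $\alpha\in\Gamma_1$ with $Q_1=S'(S')^\alpha$. Since $[S',Q_1]\le Z_2$ and $S''=Z_1$, we get $M=Z_2Z_1^\alpha$. Comparing orders, $Z_1^\alpha\cap Q_2=1$. If $Q_2$ is also essential, it follows that $O_p(\mathcal F)\cap Z_1=1$, and so $O_p(\mathcal F)=1$.

Let $Q_2$ be essential. As $\Gamma_2$ centralizes $Z_1$, we have $G_2\le\mathrm{Sp}(V)=\mathrm{Sp}_6(q)$. Suppose that $q>2$. Comparing Sylow subgroups, Theorem 2.6 and Lemma 2.7 show that $G_2$ is a perfect central $p'$-extension of $\mathrm{PSU}_3(q)$, of $\mathrm{McL}$ with $q=5$, or of $\mathrm J_4$ with $q=11$. Since $11\nmid|\mathrm{Sp}_6(5)|$ and $23\nmid|\mathrm{Sp}_6(11)|$, we get $G_2\cong\mathrm{(P)SU}_3(q)$.

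Suppose that $q=2$. Then $S/Q_2$ is quaternion of order $8$; let $j$ be its involution. By the Brauer–Suzuki theorem, $j$ acts non-trivially on $O_{2'}(G_2)$, and hence on its Fitting subgroup. The Sylow $5$- and $7$-subgroups of $\mathrm{Sp}_6(2)$ are cyclic and $j$ is a commutator, so $j$ acts non-trivially on $D=O_3(G_2)$.

If $D$ were abelian, its characters on $V\otimes\bar{\mathbb F}_2$ would include an $S$-orbit of length $8>\dim V$. So $D$ is a non-abelian subgroup of $3\wr3$ on which the quaternion group acts faithfully. This forces $D\cong3^{1+2}_+$. Such a group is irreducible and self-centralizing in $\mathrm{GL}_6(2)$. Thus $G_2/D\le\mathrm{GL}_2(3)$, and $G_2\cong3^{1+2}_+{:}Q_8\cong\mathrm{SU}_3(2)$. Corollary 2.9 applies. ∎

## 5. Fusion Systems on a Sylow $p$-subgroup of ${}^3\mathrm D_4(p^n)$

Let $\mathrm{Tr}$ and $\mathrm N$ be the trace and norm of $\mathbb F_{q^3}/\mathbb F_q$. Put $u^\#=u^{q+q^2}$ and $u\times v=(u+v)^\#-u^\#-v^\#$. The group $S$ is generated by root elements $a(t),e(t),z(t)$ with $t\in\mathbb F_q$ and $b(u),c(u),d(u)$ with $u\in\mathbb F_{q^3}$. By [TW02, (16.8)], the non-trivial commutators are
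$$[b(u),d(w)]=e(\mathrm{Tr}(uw)),\qquad[d(w),c(v)]=z(\mathrm{Tr}(vw)),\qquad[e(s),a(t)]=z(st),$$
$$[b(u),c(v)]=e(-\mathrm{Tr}(u^\#v))\,d(u\times v)\,z(\mathrm{Tr}(uv^\#)),$$
$$[b(u),a(t)]=e(-t\mathrm N(u))\,d(tu^\#)\,z(t^2\mathrm N(u))\,c(-tu).$$

Adjoining the root groups of $z,e,d,c$ in turn gives $Z_1,Z_2,Z_3,S'$. Adjoining that of $b$ or $a$ to $S'$ gives $Q_1$ or $Q_2$ respectively. The group $Z_3=Q_1'$ is elementary abelian of order $q^5$, and $C_S(Z_3/Z_1)=Q_2$. Properties (S1) and (S3) follow from the relations.

Over $\mathbb F_{q^3}$, the module $V$ is a tensor product of three $2$-dimensional modules. So an element of $S\setminus Q_2$ has Jordan type $(2,2,2,2)$, $(3,3,2)$ or $(4,2,2)$, for $p=2$, $p=3$ or $p\ge5$ respectively. This gives (S2).

Write $(u,v)$ for the coset $b(u)c(v)Z_3$. The commutator of $(u,v)$ and $(u',v')$ is $d(u\times v'-u'\times v)$ modulo $Z_2$. For $u\ne0$ we have $u\times uw=u^\#(\mathrm{Tr}(w)-w)$. Hence:

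- **(D1)** For $u\neq0$, the map $v\mapsto u\times v$ is bijective if $p$ is odd, and has kernel $\mathbb F_qu$ if $p=2$.
- **(D2)** If $p=2$ and $(u,v)$ contains an involution, then $u$ and $v$ are $\mathbb F_q$-dependent. Indeed, the elements of $(u,v)$ square to $d(u\times v)$ modulo $Z_2$.

**Proposition 5.1.** *If $E$ is essential, then either $k=0$ and $E=Q_1$, or $k=1$ and $E=Q_2$.*

*Proof.* *Case 1: $k=0$ and $y\in Q_2$.* If $y\in Z_2$, then $E=Q_1$. Otherwise $B=E\cap Q_2$ has order $q^8$, and $|E:B|<q^3$ because $yZ_1\notin C_V(S)$. So $D=B\cap B^g$ has order greater than $q^5$. Now $D'\le Z_1\cap Y$ lies in a maximal subgroup $J$ of $Z_1$. The group $Q_2/J$ is extraspecial of order $pq^8$, so its abelian subgroups have order at most $pq^4$. Thus $|D|\le q^5$, a contradiction.

*Case 2: $k=0$ and $y\notin Q_2$.* By Lemma 4.1, $y\in(u,v)$ with $u\ne0$. By (S3), $Z_2\le E\le Q_1$. Hence $E'\le Z_3\le T$, and Proposition 2.3(ii) with $C=E'$ gives
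$$[y,Z_3]\cap E'=1.\tag{$\dagger$}$$

Suppose that $v\in\mathbb F_qu$. Conjugating by some $a(t)$, we may take $v=0$. The group $B$ generated by $Z_3$ and all $b(u')$ is the direct product of $Z_1$ and a Heisenberg group of order $q^7$ over $\mathbb F_q$. It has $B'=[y,Z_3]$, and $C_B(y)$ is non-abelian. This contradicts $(\dagger)$.

So $u$ and $v$ are independent. Then $[y,Z_3]=Z_2$ and $|E\cap Z_3|=q^3$. By (D2), $p$ is odd, so $E\cap Q_2\le Z_3$ by (D1). As $|E|=|C_{Q_1}(y)|\ge|Q_1:Q_1'|=q^6$, we get $EQ_2=S$. Therefore $1\ne[E\cap Z_3,E]\le Z_2$, again contradicting $(\dagger)$.

*Case 3: $k=1$ and $y\notin Q_2$.* Lemma 2.5 shows that $|T:E|=q$ and that $\bar E=Z(\bar E)(\bar E\cap V)$ is abelian. If $x\in\ker(y-1)^2\le V$, then $\bar y^x\in\bar E$. So $\bar E\le C_{\bar S}(\bar y^x)=\bar E^x$, and $x\in\bar T$. Since $\bar E\cap V=\ker(y-1)$, property (S2) gives $|T:E|\ge q^2$, a contradiction.

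*Case 4: $k=1$ and $y\in Q_2$.* Then $Q_2\le E$. We suppose that $E\neq Q_2$ and show that $Z_2$ is invariant, contrary to $k=1$.

Let $p$ be odd. By (D1), $y\in d(w)Z_2$ for some $w\ne0$. So $E/Q_2$ is the plane $\Pi=\{u:\mathrm{Tr}(uw)=0\}$. For $0\ne u\in\Pi$, the plane $u\times\Pi$ is not contained in the line $\mathbb F_qw$. Hence $\mathrm{Tr}((u\times u')u'')\ne0$ for some $u',u''\in\Pi$. The commutators $[a(t),b(u),b(u'),b(u'')]$ now show that $\gamma_4(E)Z_1=Z_2$.

Let $p=2$. For $h\in L$, the abelian group $V^h$ centralizes $V\cap V^h$, which has order at least $q^5$. The Jordan type forces $V^h=V$. So $Q_2$ is invariant, and $L$ centralizes $Z_1$ and $E/Q_2$ because $P$ does. Fix $b(u)\in E$ with $u\ne0$. Then $L$ preserves the function
$$f:V\to Z_1,\qquad f(x)=[x,x^{b(u)}].$$
This function is additive, since $b(u)$ is an involution preserving the form. It vanishes on $\bar Z_3$. Also $f(c(v))=z(2\mathrm{Tr}(uv^\#))=1$ and $f(a(t))=z(t^2\mathrm N(u))$. So its kernel is $S'/Z_1$, and $Z_2=Z(S')$ is invariant.

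*Case 5: $k=2$.* As $Y$ centralizes $Z_2$, we have $y\in(u,v)\ne(0,0)$. By (S3), either $E\le Q_1$, or $y\in S'$ and $Q_2\le E$. In both cases $Q_1\le T$. Since $E\cap Q_1=C_E(Z_2)$ is invariant, $W=Z(\bar E)\cap\bar Q_1$ is active.

Let $p=2$. The commutator map on pairs is $\mathrm{SL}_2(q)$-invariant, so by (D2) we may compute with $v=0$. By (D1), $(E\cap Q_1)/Z_3=\mathbb F_{q^3}\oplus\mathbb F_qu$, and the radical of this space is $\mathbb F_qu\oplus0$. Thus $|W:C_W(Q_1)|\le q<q^2=|Q_1E/E|$, contrary to Lemma 2.4.

Let $p$ be odd. Then $|Q_1E/E|=q^3=|\bar Z_3|$ by (D1), and $[W,Q_1]\le\bar Z_3$. By Lemma 2.4(i), an active chief factor $W_1/W_2$ of $W$ has $\bar Z_3\le W_1$ and $\bar Z_3\cap W_2=1$. Hence $W_2\le Z(\bar Q_1)=\bar Z_3$, and $W_2=1$.

The element $\tau$ of Lemma 2.4(ii) therefore inverts $Z_3/Z_2$. It lies in $O^p(L)$, so it centralizes $Z_2$. It follows that $\tau$ inverts $\mathrm{Aut}_{Q_1}(Z_3)\le\mathrm{Hom}(Z_3/Z_2,Z_2)$. But $[P,\tau]\le\mathrm{Inn}(E)$, so $\mathrm{Aut}_{Q_1}(Z_3)\le\mathrm{Aut}_E(Z_3)$. Thus $Q_1\le EC_S(Z_3)=E$, a contradiction. ∎

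**Theorem 5.2.** *Theorem A holds for ${}^3\mathrm D_4(q)$.*

*Proof.* Let $Q_1$ be essential. As $\Gamma_1$ centralizes $Z_3/Z_2$ and $Z_3$ is self-centralizing, $G_1$ is faithful on $Z_2=Z(Q_1)$. By Theorem 2.1, $Z_2$ is a natural module for $G_1\cong\mathrm{SL}_2(q)$.

Let $Q_2$ be essential. Since $S/Q_2$ is elementary abelian of order $q^3$, Theorem 2.6 and Lemma 2.7 give $G_2\cong\mathrm{(P)SL}_2(q^3)$. This group lies in $\mathrm{Sp}(V)$, as it centralizes $Z_1$. Every non-zero submodule of $V$ contains the line $C_V(S)=Z_2/Z_1$, which is not invariant because $k=1$. So this line generates a non-trivial irreducible submodule $V_0$. It is absolutely irreducible because $C_{V_0}(S)$ is a line.

As $V_0$ is written over $\mathbb F_q$, Steinberg's tensor product theorem makes it a tensor product of three Galois conjugate modules. These must have dimension $2$. Hence $V_0=V$ and $G_2\cong\mathrm{SL}_2(q^3)$.

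If both $Q_i$ are essential and $O_p(\mathcal F)\ne1$, then $O_p(\mathcal F)$ contains $Z_2$, and hence contains $\langle Z_2^{\Gamma_2}\rangle=Q_2$. This contradicts $O_p(\mathcal F)\le Q_1$. Corollary 2.9 applies. ∎

## 6. The Remaining Groups

**Theorem 6.1** (earlier work).

*(i) For $\mathrm G_2(q)$ and $\mathrm{PSU}_4(q)$, all saturated fusion systems on $S$ are listed in [vB23a]. The exotic ones are those of [PS18] for $\mathrm G_2(7)$, and have $O_7(\mathcal F)=1$.*

*(ii) For $\mathrm G_2(2)'$ and $\mathrm{Sp}_4(2)'$, where $S$ is $C_4\wr C_2$ or $D_8$, all saturated fusion systems are known and realizable [CG12].*

*(iii) For $\mathrm{PSL}_3(q)$, the systems with $O_p(\mathcal F)=1$ are listed in [RV04] and [Cle07]. The exotic ones are the three on $7^{1+2}_+$.*

*(iv) For $\mathrm{Sp}_4(q)$ with $p$ odd, the systems with $O_p(\mathcal F)=1$ are given by [GPSvB25, Theorem 1.1], together with [Oli14] and [COS17] when $q=p$.*

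*(v) For $\mathrm{Sp}_4(q)$ with $p=2$, if $O_2(\mathcal F)=1$ then $O^{2'}(\mathcal F)$ is the fusion system of $\mathrm{Sp}_4(q)$ [vB24, Proposition 4.2].*

**Theorem 6.2.** *(i) If $N$ is central in $\mathcal F$ and $\mathcal F/N$ is realized by $X$, then $\mathcal F$ is realized by a central extension of $X$ by $N$ [BCGLO07, Corollary 6.14 and its proof].*

*(ii) If a realizable normal subsystem of $\mathcal F$ contains all components of $\mathcal F$, then $\mathcal F$ is realizable [BMOR23, Theorem A].*

Parts (iii)–(v) of Theorem 6.1 assume that $O_p(\mathcal F)=1$. Section 2 deals with the other systems on these groups.

**Proposition 6.3.** *Let $S$ be a Sylow $p$-subgroup of $\mathrm{PSL}_3(q)$ or $\mathrm{Sp}_4(q)$, and suppose that $N=O_p(\mathcal F)\ne1$. Then either $N$ is $S$ or an essential subgroup, and $\mathcal F$ is the system of its model; or $N\le Z(S)$, and $C_{\mathcal F}(N)$ is realized by a central extension of a group from Theorem 2.8(i) or (ii). In both cases $\mathcal F$ is realizable.*

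*Proof.* Assume that $N$ is neither $S$ nor essential. Then essential subgroups exist, and none is an irreducible module for its automizer. Let $E$ be one of them.

If $S$ has class $2$, use the series $1<Z(S)<S$. Then $k=0$, and $E=C_S(y)$ with $y$ of order $p$. For $\mathrm{PSL}_3(q)$ we get $|E|=q^2$ and $|[E,S]|=|S:E|=q$. So $E$ is irreducible by Lemma 2.4(ii), a contradiction. For $\mathrm{Sp}_4(2^n)$, the group $E$ is one of the two maximal elementary abelian subgroups of $S$, which meet in $Z(S)$.

For $\mathrm{Sp}_4(q)$ with $p$ odd, use $1<Z_1(S)<Z_2(S)<A$. Here $A=C_S(Z_2)\cong\mathbb F_q^3$, and each element of $S\setminus A$ acts on $A$ with one Jordan block. If $y\in A$, then $E=A$. Otherwise $k\le1$ and $|\bar E|\le q^2$, and Lemma 2.4(ii), applied with $Z_{k+2}$, shows that $\bar E$ is a natural module. Hence $k=1$, $E\trianglelefteq S$ and $S/Z_2=E/Z_2\times A/Z_2$.

In this last case $\tau$ extends to an element of $\mathrm{Aut}_{\mathcal F}(S)$ which inverts $E/Z_2$ and centralizes $A/Z_2$. Two different such subgroups $E$ would give two automorphisms whose product has order $p$ on $S/Z_2$. This is impossible, as $\mathrm{Out}_{\mathcal F}(S)$ is a $p'$-group. So there is at most one such $E$. If both $E$ and $A$ are essential, then $N\le E\cap A=Z_2$, and so $N\le Z_1$.

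A unique essential subgroup would be normal in $\mathcal F$. So for every $p$ there are exactly two, each $\mathrm{Aut}_{\mathcal F}(S)$-invariant and of index $q$, and $N\le Z(S)$. The normal subsystem $\mathcal C=C_{\mathcal F}(N)$ has index prime to $p$. It therefore has the same essential subgroups, $p$-core and components as $\mathcal F$. Theorem 2.8 applies to the central quotient $\mathcal C/N$, and its case (iii) is excluded by $|S|=q^4$. Now apply Theorem 6.2. ∎

*Proof of the Main Theorem.* Theorems 3.3, 4.3 and 5.2 prove Theorem A, and all the systems in it are realizable. The other families are covered by Theorem 6.1 and Proposition 6.3. The systems in Theorem 6.1(v) are realizable by Theorem 6.2(ii). So the exotic systems are as stated. ∎
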